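# Limits to the low-temperature spin lifetime in insulating n-type GaAs

Claude

*Autonomous unpublished manuscript*

## Abstract

Spin relaxation of donor-bound electrons is derived from the many-spin equation of motion, without assuming a common correlation time. The low-concentration behavior is found exactly, to second order in the hyperfine and spin-orbit couplings, for any fixed nonzero damping of singlet-triplet coherence. The hyperfine rate is set by the most isolated donors. The anisotropic-exchange rate is set by donor triads and is proportional to $n_D^2$. Level crossings in four-donor clusters keep it above a constant times $n_D^3$ even when the damping is exponentially weak. Consequently, the longest spin lifetime depends only logarithmically on the nuclear field, whereas the accepted formula makes it inversely proportional to this field.

## I. INTRODUCTION

Spin memory longer than 100 ns has been known in n-GaAs since the work of Kikkawa and Awschalom [1]. Dzhioev *et al.* [2] measured its dependence on the donor concentration $n_D$ and found a maximum inside the insulating phase. They explained it by the formula

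$$\frac1{\tau_s}=\frac23\,\omega_N^2\tau_c+\frac23\,\frac{\gamma^2}{\tau_c}.\tag{1}$$

Here $\omega_N$ is the rms precession frequency in the nuclear field, and $\gamma$ is the rms rotation angle of the anisotropic exchange [3,4]. The time $\tau_c$ was fitted by the inverse exchange constant at the distance $0.65\,n_D^{-1/3}$. Equation (1) puts the longest lifetime at $3/(4\gamma\omega_N)$.

Later treatments have kept this structure. Shklovskii [5] related the spin-orbit rate to the diffusion coefficient, and Kavokin [6] took $\tau_c$ from percolation theory. Lonnemann *et al.* [7], who observed lifetimes above 800 ns, took it from hopping transport.

Clusters of donors have been considered separately. Lyubinskiy, Dmitriev and Kachorovskii [8] argued that, for phonon-assisted hopping, rare compact clusters give a rate which is a power of $n_D$, and that isolated donors act as spin traps. For exchange, Kavokin [6] showed that pairs and open chains do not relax the spin. He estimated the effect of triads from the splitting of their spin-3/2 level, which gives a rate of fourth order in $\gamma$. Smirnov, Glazov and Ivchenko [9] treated hyperfine dephasing in finite clusters.

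To our knowledge, neither term of Eq. (1) has been derived in a controlled way for the infinite random system of quantum spins. This paper gives such a derivation at low concentration. The two rates turn out to be governed by different groups of donors, and this changes the limit to the spin lifetime.

## II. MODEL AND TECHNIQUE

Each of $N$ donors, placed independently at random, carries one electron. The magnetic field is zero, the temperature is high compared with the exchange energies, and $\hbar=1$. The Hamiltonian is [3,6]

$$H=\sum_{e=(ij)}J_e\,\mathbf S_i\cdot\hat R_{ij}\mathbf S_j+\sum_i\boldsymbol\omega_i\cdot\mathbf S_i ,\tag{2}$$

where the bonds $e$ run over all pairs. The nuclear fields $\boldsymbol\omega_i$ are static, independent and isotropic, with mean square $\omega_N^2$.

The exchange constant $J_e=J(r_{ij})$ is $J_0$ times a smooth positive function of $r/a_B$, where $a_B$ is the Bohr radius. We require that it have a negative slope and that $\ln(J/J_0)=-2r/a_B+O(\ln r)$ at large $r$.

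The matrix $\hat R_{ij}$ describes rotation through the vector angle [4,6]

$$\boldsymbol\gamma_{ij}=\gamma_0\,(r_{ij}/a_B)\,\mathbf f(\mathbf u_{ij}).$$

Here $\mathbf u_{ij}$ is the bond direction and $f_x\propto u_x(u_y^2-u_z^2)$, with the other components given by cyclic permutation. The angular mean of $\mathbf f^2$ is one.

We allow each exchange constant to have a white-noise component, as was done for spin chains in Ref. 10. An operator $X$ then obeys

$$\dot X=\mathcal LX=i[H,X]+\frac\varepsilon2\sum_eJ_e\,(U_eXU_e-X),\tag{3}$$

where $U_e=\frac12+2\,\mathbf S_i\cdot\hat R_{ij}\mathbf S_j$ interchanges $\mathbf S_i$ and $\hat R_{ij}\mathbf S_j$. The singlet-triplet coherence of a pair oscillates at the frequency $J$ and decays at the rate $\varepsilon J$. Large $\varepsilon$ gives the picture of spins jumping between donors, used in Ref. 2. Small $\varepsilon$ gives nearly coherent exchange.

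For Hermitian operators put $(X,Y)=4\,\mathrm{Tr}\,XY/\mathrm{Tr}\,1$ and $|X|^2=(X,X)$. Let $M=\sum_iS_i^z$, and let the optical pump replace electrons at the rate $\lambda$. The steady polarization defines $\tau_s$ through

$$\left(\lambda+1/\tau_s\right)^{-1}=N^{-1}\big(M,(\lambda-\mathcal L)^{-1}M\big).$$

We work in the motional-narrowing regime, that is, to second order in $\omega_N$ and $\gamma_0$, which is also the order of Eq. (1). In this order

$$\frac1{\tau_s}=\frac23\,\omega_N^2\tau_c+\frac1{\tau_{sa}},\tag{4}$$

where $\tau_c$ is the integrated single-donor spin correlator defined in Ref. 2.

Rates are averaged over the disorder. The limit $N\to\infty$ is taken first and, unless stated otherwise, is followed by $\lambda\to0$. All bounds apply to both the upper and the lower limits.

## III. RESULTS AND DISCUSSION

The first result holds at every concentration. Let the superscript $h$ refer to the classical model in which spins only jump, at the rates $\varepsilon J_e/2$. Then

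$$\kappa^{-2}\tau_c^h\le\tau_c\le\tau_c^h,\qquad \kappa^{-2}\tau_{sa}^h\le\tau_{sa}\le\tau_{sa}^h,\qquad\kappa^2=1+\varepsilon^{-2}.\tag{5}$$

At $\varepsilon=1$, for example, a resistor network gives both many-spin times to within a factor of two.

Now let $\nu=n_Da_B^3\to0$. The correlation time obeys

$$\ln(J_0\tau_c)=\frac{4}{3\sqrt{2\pi\nu}}\,[1+o(1)],\tag{6}$$

provided only that $|\ln\varepsilon|=o(\nu^{-1/2})$. It is dominated by donors lying in voids of radius $a_B/\sqrt{2\pi\nu}$. No choice of a typical distance proportional to $n_D^{-1/3}$ reproduces this law.

At any fixed $\varepsilon>0$, the spin-orbit rate is

$$\frac1{\tau_{sa}}=k(\varepsilon)\,\gamma_0^2J_0\,\nu^2\,[1+o(1)],\tag{7}$$

$$k(\varepsilon)=\frac{5\varepsilon}{27}\int d^3r_2\,d^3r_3\,\frac{\Delta^2}{R^2}\left[\frac2\rho+\left(\rho-\frac{9}{(1+\varepsilon^2)s}\right)^{-1}\right].\tag{8}$$

Here $\Delta$ and $R$ are the area and circumradius of the triangle $(0,\mathbf r_2,\mathbf r_3)$. The sums $s=\sum J_e$ and $\rho=\sum1/J_e$ run over its sides, and the units are $a_B$ and $J_0$. Thus triads contribute already in second order in $\gamma_0$. Their contribution exceeds the second term of Eq. (1), which in Refs. 2 and 6 is exponentially small in $\nu^{-1/3}$.

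This mechanism relies on damping, but the power-law character of the rate does not. In a cluster of four donors, a singlet and a triplet can cross as the distances are varied, and the anisotropic exchange mixes them resonantly. Such clusters play a role similar to that of spin hot spots in metals [11]. For every $\beta>0$ there is a constant $c_\beta>0$ such that, at all sufficiently small $\nu$,

$$\frac1{\tau_{sa}}\ge c_\beta\,\gamma_0^2J_0\,\nu^3\qquad\text{whenever}\quad\varepsilon\ge\exp(-\beta\nu^{-1/3}).\tag{9}$$

The same bound holds for the purely Hamiltonian system, $\varepsilon=0$, at small finite $\lambda\ge J_0\exp(-\beta\nu^{-1/3})$. Since $\beta$ is arbitrary, the broadening may in either case be far smaller than the exchange between typical neighbors.

These laws determine the maximum of the lifetime in the dilute range, $\nu\le\nu_0$, where $\nu_0$ is a small constant. Put $\Lambda=\ln(\gamma_0J_0/\omega_N)$. For large $\Lambda$ and fixed $\varepsilon$, the position and height of the maximum are

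$$\nu_m=\frac{2}{9\pi\Lambda^2},\qquad\tau_s^{\max}=\frac{81\pi^2}{4}\,\frac{\Lambda^4}{k(\varepsilon)\,\gamma_0^2J_0},\tag{10}$$

with relative corrections that vanish as $\Lambda\to\infty$. Throughout the range $\exp(-\beta\nu^{-1/3})\le\varepsilon\le1$ one has

$$\tau_s\le C_\beta\,\frac{\Lambda^6}{\gamma_0^2J_0}.\tag{11}$$

In the same variables, Eq. (1) gives a maximum $e^{\Lambda}/(\gamma_0^2J_0)$, up to a power of $\Lambda$. It therefore overestimates the attainable lifetime by a factor that grows without bound. The reason is that Eq. (1) keeps the product of the two rates nearly constant, whereas the true product grows rapidly on dilution.

For GaAs one may take $a_B=10$ nm, $J_0=9\times10^{12}$ s$^{-1}$ (the donor binding energy), $\gamma_0=2\times10^{-3}$ [6] and $\omega_N=2\times10^8$ s$^{-1}$ [2]. Then $\Lambda\approx4.5$, and Eq. (10) places the maximum at $3.5\times10^{15}$ cm$^{-3}$ with no fitted parameter. The value observed in Ref. 2 is $3\times10^{15}$ cm$^{-3}$. Only the order of magnitude is significant here. The parameter $\Lambda$ is not large, and at this concentration the relevant triads are no longer well isolated.

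The results have three further limitations:

- They refer to $\gamma_0,\omega_N\to0$ at fixed $\nu$, $\varepsilon$ and $\Lambda$. In a given material, motional narrowing eventually fails on dilution, and the cluster rates saturate [6,8].
- The damping $\varepsilon$, which enters the height of the maximum, is a parameter of the model and is not calculated.
- For exponentially weak damping, Eq. (9) is only a lower bound on the rate. The strict limit $\varepsilon=0$, $\lambda\to0$ remains open.

## IV. THEORY

From now on $a_B=J_0=1$ and $v(r)=4\pi r^3/3$. The letters $c$ and $C$ denote positive constants independent of $\nu$, $\lambda$, $\gamma_0$ and $\omega_N$.

### A. Equivalent network

Define

$$\Pi_eX=\tfrac12(X-U_eXU_e),\qquad I_eX=iU_e\Pi_eX,\qquad Z_e=J_e(\varepsilon\Pi_e-I_e).$$

The map $\Pi_e$ is an orthogonal projector, $I_e$ is antisymmetric, and $I_e^2=-\Pi_e$. Hence

$$(X,Z_eX)=\varepsilon J_e|\Pi_eX|^2,\qquad|(X,Z_eY)|\le\kappa\,\varepsilon J_e\,|\Pi_eX|\,|\Pi_eY|.\tag{12}$$

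The inequality is an instance of the sector condition known from the theory of Markov processes [12].

Equation (3) reads $\mathcal L=-\sum Z_e+B$, with $BX=i[\sum\boldsymbol\omega_i\cdot\mathbf S_i,X]$. To first order in $\gamma_0$,

$$\Pi_eM=g_e\equiv\mathbf A_e\cdot\mathbf d_e,\qquad\mathbf A_e=\hat{\mathbf z}\times\boldsymbol\gamma_{ij},\qquad\mathbf d_e=\tfrac12(\mathbf S_i-\mathbf S_j).$$

Below, $U_e$, $\Pi_e$, $I_e$ and $Z_e$ are taken at $\gamma_0=0$, and $D=\sum Z_e$. Eliminating the operators orthogonal to $M$ gives, in second order,

$$\frac N{\tau_s}=\sum_e(g_e,Z_eg_e)-\Big(\sum_eZ_e^Tg_e+BM,\ (\lambda+D)^{-1}\Big[\sum_eZ_eg_e-BM\Big]\Big).$$

The cross terms vanish on averaging over the nuclear fields. Since $BM=\sum(\boldsymbol\omega_i\times\mathbf S_i)_z$, we obtain Eq. (4) with

$$\tau_c=N^{-1}\sum_i\big(S_i^z,(\lambda+D)^{-1}S_i^z\big).$$

For the spin-orbit part, introduce the operator $X$ that solves

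$$\lambda X+\sum_eZ_eE_e=0,\qquad E_e=g_e+\Pi_eX.\tag{13}$$

Then $N/\tau_{sa}=\sum(g_e,Z_eE_e)$. Adding the scalar product of Eq. (13) with $X$, we find

$$N/\tau_{sa}=P\equiv\lambda|X|^2+\sum_e\varepsilon J_e|E_e|^2.\tag{14}$$

Equation (13) is Kirchhoff's law for a network with operator-valued electromotive forces $g_e$, and $P$ is the dissipated power.

For $X=\sum\boldsymbol\varphi_i\cdot\mathbf S_i$ one has

$$E_e=(\mathbf A_e+\boldsymbol\varphi_i-\boldsymbol\varphi_j)\cdot\mathbf d_e.$$

The forces can therefore be cancelled on any tree of bonds. In a finite cluster at $\lambda=0$, only the sums $\boldsymbol\Phi=\sum\boldsymbol\gamma_{ij}$ around loops matter.

We now prove Eq. (5). Without the terms $I_e$, Eq. (13) is the condition for the minimum of expression (14). Hence $P\ge P^h$. Next take any trial operator $X'$, with fields $E_e'=g_e+\Pi_eX'$ and power $P'$. Equations (12) and (13) give

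$$P=\lambda(X',X)+\sum(E'_e,Z_eE_e)\le\kappa\sqrt{P'P},$$

so that $P\le\kappa^2P^h$.

For $\tau_c$, put $D^h=\sum\varepsilon J_e\Pi_e$ and $\|Y\|^2=(Y,(\lambda+D^h)Y)$. Let $(\lambda+D)y=(\lambda+D^h)y^h=S_i^z$. The two correlation times of donor $i$ are then $\|y\|^2$ and $\|y^h\|^2$, and

$$\|y\|^2=(y,(\lambda+D^h)y^h)\le\|y\|\,\|y^h\|,$$

$$\|y^h\|^2=(y^h,(\lambda+D)y)\le\kappa\,\|y\|\,\|y^h\|.$$

This completes the proof of Eq. (5).

One refinement will be needed. Suppose that the trial currents balance on some set of bonds, $\sum_{\rm in}Z_eE'_e=0$. Let $P_{\rm in}$ be the trial power in these bonds, and put $P_{\rm out}=P'-P_{\rm in}$. The difference $Y=X-X'$ obeys

$$(\lambda+D)Y=-\lambda X'-\sum_{\rm out}Z_eE'_e.$$

Taking the scalar product with $Y$ gives $\|Y\|\le\kappa\sqrt{P_{\rm out}}$. By the triangle inequality,

$$\big|\sqrt P-\sqrt{P_{\rm in}+P_{\rm out}}\,\big|\le\kappa\sqrt{P_{\rm out}}.\tag{15}$$

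By Minkowski's inequality, the same holds for the averaged powers.

### B. Hyperfine relaxation: isolated donors

The time $\tau_c^h$ is the mean diagonal Green function $G_{ii}$ of a random walk with the rates $W=\varepsilon J/2$. Put $r_*=(2\pi\nu)^{-1/2}$. For $p>0$,

$$\max_r\,[\,2pr-\nu v(r)\,]=\tfrac43\,p^{3/2}r_*.\tag{16}$$

*Lower bound.* One has $G_{ii}\ge(\lambda+\sum_jW_{ij})^{-1}$. With probability $e^{-\nu v(r_*)}$, donor $i$ has no neighbor within $r_*$. The conditional mean of $\sum_jW_{ij}$ is then $\varepsilon e^{-2r_*+o(r_*)}$. Jensen's inequality gives

$$\varepsilon\tau_c^h\ge\exp\left[\tfrac43r_*-o(r_*)\right].$$

Averages of inverse couplings were used as estimates in Refs. 3 and 13. For the conductivity they are known to give a wrong exponent, so an upper bound is essential.

*Upper bound.* The quantity $G_{ii}$ does not exceed the resistance $\mathcal R$ between donor $i$ and infinity, in the network with conductances $W$. By Thomson's principle, $\mathcal R$ is at most the power of any unit flow from $i$ to infinity. We construct a flow by averaging over paths [14].

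Place donor $i$ at the origin and divide space into cubes of side $h=\eta r_*$, with $\eta$ small and fixed. A cube contains none of the other donors with probability $q=e^{-\nu h^3}$, which tends to zero.

Let $\mathcal G$ be the infinite cluster of occupied cubes connected through faces. The remaining cubes form *holes*, connected through faces, edges or corners. At small $q$ the holes are finite. We use two standard facts about their boundaries [15]:

- The cubes touching a hole from outside, which we call its rim, form a face-connected subset of $\mathcal G$.
- The cubes of the hole that share a face with the rim are connected through faces, edges or corners.

The latter cubes are empty and span the hole. Counting chains of empty cubes shows that a given cube lies in a hole more than $m$ cubes across with probability at most $(Cq)^m$.

Select one donor in each cube of $\mathcal G$. Selected donors in face-adjacent cubes are less than $3h$ apart. Draw a ray from the origin in a random direction, follow the cubes it crosses, go around each hole along its rim, and erase loops. If the origin lies in a hole, the path may be started at any prescribed cube of the rim.

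Let $m_x-1$ be the largest extent of a hole touching the cube with integer coordinates $x$. The path visits this cube with probability at most $Cm_x^2/(1+|x|)^2$. Averaging over directions gives a unit flow whose squared currents sum to at most

$$F=C\sum_x\frac{m_x^4}{(1+|x|)^4}.$$

The sum $\sum(1+|x|)^{-4}$ converges in three dimensions, so every moment of $F$ is bounded as $\nu\to0$.

It remains to join donor $i$ to this flow. If it lies in a hole containing $N_h$ donors, let $\xi$ be the least length such that a chain of bonds no longer than $\xi$ leads out of the hole. Otherwise put $\xi=N_h=0$. The last bond of the chain meets the rim. It can be replaced by a bond to a selected donor, of length less than $\xi+3h$. Thus

$$\mathcal R\le\frac{1+N_h+F}{W(\xi+3h)}.\tag{17}$$

If $\xi>r$, all donors reachable from $i$ by bonds no longer than $r$ lie in the hole. The leftmost and rightmost of them have empty half-balls of radius $r$ on their outer sides. These half-balls are disjoint and have the total volume $v(r)$ (compare Ref. 16).

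Take $m=\lceil2v(r)/h^3\rceil$, so that $(Cq)^m\le e^{-\nu v(r)}$. Either the hole is more than $m$ cubes across, or both extreme donors lie in a box of side $2mh$ centered at the origin. Summing over the possible extreme donors, we get

$$\mathrm{Prob}(\xi>r)\le2\,(1+8\nu m^3h^3)^2\,e^{-\nu v(r)}.$$

The prefactor is bounded by a polynomial in $r$ and $r_*$. Each moment of the numerator in Eq. (17) is bounded by a power of $r_*$. Hölder's inequality with an exponent $p>1$, together with Eq. (16), now gives

$$\ln\langle\varepsilon\mathcal R\rangle\le\left[\tfrac43\sqrt p+6\eta+o(1)\right]r_*.$$

Letting $p\to1$ and $\eta\to0$ reproduces the lower bound. By Eq. (5), $\ln\tau_c$ differs from $\ln(\varepsilon\tau_c^h)$ by at most $|\ln\varepsilon|+\ln2$. This proves Eq. (6).

### C. Anisotropic exchange: triads

We first solve Eq. (13) for an isolated triad at $\lambda=0$. By a choice of $\boldsymbol\varphi_i$, make each $\mathbf A_e$ equal to $\mathbf A/3$, where $\mathbf A=\hat{\mathbf z}\times\boldsymbol\Phi$. The states form a quartet and two doublets, and we label the doublets by a pseudospin $\boldsymbol\sigma$. On the quartet $U_e=1$. On the doublets $U_e=\mathbf m_e\cdot\boldsymbol\sigma$, where the $\mathbf m_e$ are coplanar unit vectors at $120^\circ$ to each other.

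Each component of $\mathbf d_e$ has the squared norm $1/2$ and connects the singlet of the pair $e$ with its triplet. The Clebsch-Gordan coefficients put two thirds of this weight in the quartet-doublet block and one third in the doublet-doublet block. Equation (13) does not mix these blocks.

In the quartet-doublet block, $Z_e=(\varepsilon-i)J_e\Pi_e$. The common factor drops out of Eq. (13). Since $\sum\mathbf d_e=0$, the solution is the corresponding block of $E_e=\mathbf A\cdot\mathbf d_e/(\rho J_e)$. Its power is $\varepsilon A^2/(3\rho)$.

In the doublet-doublet block, let $\mathbf n$ be the normal to the plane of the $\mathbf m_e$, and put $\mathbf t_e=\mathbf n\times\mathbf m_e$. Here $\mathbf d_e$ is proportional to the total spin times $\mathbf t_e\cdot\boldsymbol\sigma$. Indeed, it anticommutes with $U_e$, and a component along $\mathbf n$ is excluded by cyclic symmetry and $\sum\mathbf d_e=0$.

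The field $E_e$ is thus represented by a pseudospin vector $\alpha_e\mathbf t_e+\zeta\mathbf n$, with

$$\sum\alpha_e=A,\qquad|E_e|^2=\tfrac16(\alpha_e^2+\zeta^2).$$

The map $-I_e$ acts as the vector product with $\mathbf m_e$. Equation (13) becomes

$$J_e(\varepsilon\alpha_e-\zeta)=j,\qquad\sum_eJ_e(\varepsilon\zeta+\alpha_e)=0,$$

with the same $j$ for all three bonds. It follows that

$$\zeta=-\frac{3j}{(1+\varepsilon^2)s},\qquad\varepsilon A=j\rho+3\zeta,$$

and the power is $jA/6$. The sum of the two blocks is

$$P_3=\frac{\varepsilon A^2}{6}\left[\frac2\rho+\left(\rho-\frac9{(1+\varepsilon^2)s}\right)^{-1}\right].\tag{18}$$

Since $\rho s\ge9$, the bracket lies between $3/\rho$ and $(2+\kappa^2)/\rho$.

Next we average over orientations. The components of $\mathbf f$ are spherical harmonics of degree three. Therefore $\mathbf f(\mathbf u_e)\cdot\mathbf f(\mathbf u_{e'})$ averages to $(5x^3-3x)/2$, where $x=\mathbf u_e\cdot\mathbf u_{e'}$. For a closed polygon $\sum r_e\mathbf u_e=0$, and so

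$$\langle\Phi^2\rangle=\tfrac52\gamma_0^2\sum_{e,e'}r_er_{e'}\,(x^3-x),\qquad\langle A^2\rangle=\tfrac23\langle\Phi^2\rangle.\tag{19}$$

For a triangle with angles $\theta_l$ this gives

$$\langle\Phi^2\rangle=5\gamma_0^2\Delta\sum_l\sin2\theta_l=10\gamma_0^2\Delta^2/R^2.$$

The number of triangles per donor is $(\nu^2/6)\,d^3r_2\,d^3r_3$. Integrating Eq. (18) yields $k\gamma_0^2\nu^2$, with $k$ given by Eq. (8).

We must still show that the rest of the infinite system contributes only $o(\nu^2)$. Join donors closer than $\ell=\nu^{-1/6}$ into clusters. Since $\nu v(\ell)\to0$, the cluster size is dominated by a subcritical branching process and has a bounded second moment. Fix a length $r_0$, and call a cluster compact if it consists of three donors with all distances below $r_0$.

Take $X'$ to be a sum over clusters. On a compact cluster use the solution just found. On any other cluster use $\sum\boldsymbol\varphi_i\cdot\mathbf S_i$, with $\boldsymbol\varphi=0$ at one donor and $E'_e=0$ on the shortest spanning tree. The currents then balance on the bonds of compact clusters. The mean of $P_{\rm in}/(N\gamma_0^2\nu^2)$ tends to the integral (8), restricted to sides below $r_0$.

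The term $\lambda|X'|^2/N$ vanishes with $\lambda$. The remaining part of $P_{\rm out}$ comes from two kinds of bonds.

(a) A bond of length $r>\ell$ has $|E'_e|$ at most $C\gamma_0r$ times the summed sizes of the clusters at its ends. Per donor, these bonds give $O(\gamma_0^2\nu\int_\ell^\infty r^4J\,dr)$. This is smaller than any power of $\nu$.

(b) A bond of length $r<\ell$ outside the tree has its ends joined by a tree path of $l\ge2$ bonds, all shorter than $r$. Hence $|E_e'|\le C\gamma_0(l+1)r$. The mean number of such paths is at most $[\nu v(r)]^{l-1}$. Per donor, these bonds give at most

$$C\varepsilon\gamma_0^2\,\nu\int_0^\ell dr\,r^4J(r)\sum_{l\ge2}(l+1)^2\,[\nu v(r)]^{l-1}.$$

The terms with $l\ge3$ are $O(\nu^3)$. The term with $l=2$ and $r>r_0$ is $\nu^2$ times a quantity that vanishes as $r_0\to\infty$. A bond with $l=2$ and $r<r_0$ belongs to $P_{\rm out}$ only if a fourth donor lies within $\ell$ of its triangle. This costs a further factor $O(\nu\ell^3)=o(1)$.

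Substituting these estimates in Eq. (15), and letting first $\nu\to0$ and then $r_0\to\infty$, we obtain Eq. (7).

### D. Anisotropic exchange: resonant tetrads

In this subsection the constants are also independent of $\varepsilon$.

Consider four donors with $r_{13}=r_{32}=r_{24}=r_{41}=b$ and $r_{12}=r_{34}=b'$. This tetrahedron exists for $b'<\sqrt2\,b$. With $J=J(b)$ and $J'=J(b')$, its isotropic Hamiltonian is

$$H_4=J\,(\mathbf S_1+\mathbf S_2)\cdot(\mathbf S_3+\mathbf S_4)+J'\,(\mathbf S_1\cdot\mathbf S_2+\mathbf S_3\cdot\mathbf S_4).$$

The product of the two pair singlets has the energy $-3J'/2$. The spin-1 level built from the two pair triplets has the energy $J'/2-J$. Their separation $\delta=2J'-J$ vanishes at $J'=J/2$. This condition can be met for large $b$, because $J(\sqrt2b)/J(b)\to0$.

The crossing occurs at the energy $-3J/4$. The other singlet then lies at $-7J/4$, and the other triplets at $-J/4$. The two crossing levels therefore depend smoothly on all donor coordinates near this configuration, and $\delta$ has a nonzero gradient.

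The torque acting within the tetrad is

$$K_4=\sum J_eI_eg_e=-\sum J_e\,\mathbf A_e\cdot(\mathbf S_i\times\mathbf S_j).$$

Only bonds joining the two pairs connect the crossing levels. In their matrix elements one may replace $\mathbf S_{1,2}$ by $\pm\mathbf d_{12}$ and $\mathbf S_{3,4}$ by $\pm\mathbf d_{34}$. This gives

$$K_4\to-J\,(\hat{\mathbf z}\times\boldsymbol\Phi)\cdot(\mathbf d_{12}\times\mathbf d_{34}),$$

where $\boldsymbol\Phi$ belongs to the loop $1\to3\to2\to4\to1$. The three components of $\mathbf d_{12}\times\mathbf d_{34}$ turn the singlet into the three states of the crossing triplet. Equation (19) gives

$$\langle\Phi^2\rangle=60\gamma_0^2b^2\,w(1-w)^2>0,\qquad w=1-b'^2/(2b^2).$$

Hence the matrix element is nonzero for some orientation. Fix a small neighborhood of that configuration. Within it, let $Y$ be the part of $K_4$ connecting the two levels, normalized to $|Y|=1$. Then

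$$(Y,K_4)\ge c\gamma_0,\qquad\big|\,i[H_4,Y]\,\big|=|\delta|.\tag{20}$$

Let $J_\partial$ be the sum of the exchange constants between the tetrad and all other donors. Call a tetrad in this neighborhood $\mu$-resonant if $|\delta|\le\mu$ and $J_\partial\le\mu^2$. For small $\mu$, such tetrads cannot share donors.

The condition on $\delta$ selects a configuration volume of at least $c\mu$. Suppose that $\mu\ge\exp(-\beta\nu^{-1/3})$. With probability $\exp(-32\pi\beta^3/3)$, no other donor lies within $2\beta\nu^{-1/3}$ of the center of the tetrad. The conditional mean of $J_\partial$ is then much smaller than $\mu^2$. By Markov's inequality, the number $N_4$ of resonant tetrads satisfies

$$\langle N_4\rangle\ge c_\beta\,N\nu^3\mu.\tag{21}$$

*Weak damping.* Put $\mu=\varepsilon$, with $\lambda\le\varepsilon\le1$. The scalar product of Eq. (13) with $Y$ is

$$(Y,K_4)=(Y',X)+\sum_{\rm internal}\varepsilon J_e(Y,E_e)+\sum_{\rm outgoing}(Y,Z_eE_e),$$

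where $Y'=\lambda Y+i[H_4,Y]$ and $|Y'|\le2\varepsilon$.

The operator $Y'$ changes the total spin of the tetrad. It is therefore orthogonal to all operators invariant under permutations of the four spins, which form the kernel of $\sum_{\rm internal}\Pi_e$. Thus $Y'=\sum_{\rm internal}\Pi_ey$ with $|y|\le C\varepsilon$, and

$$(Y',X)=\sum_{\rm internal}(y,E_e-g_e).$$

Let $P_4$ be the power in all bonds touching the tetrad. Equation (20) and the Schwarz inequality give

$$c\gamma_0\le C\varepsilon\gamma_0+C\left(\sqrt\varepsilon+\sqrt{J_\partial/\varepsilon}\,\right)\sqrt{P_4}.$$

Hence $P_4\ge c\gamma_0^2/\varepsilon$ when $\varepsilon$ is below some constant $\varepsilon_0$. A bond touches at most two tetrads, so $P\ge cN_4\gamma_0^2/\varepsilon$. On using Eq. (21), the damping cancels and Eq. (9) follows.

For $\varepsilon>\varepsilon_0$, note that $P^h$ increases with $\varepsilon$. Equations (5) and (7) then give the stronger bound $c\gamma_0^2\nu^2$.

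*No damping.* Put $\varepsilon=0$ and $\mu=\lambda$. Let $H_0$ be the isotropic exchange Hamiltonian of the whole system, and let $\mathcal Y$ be the sum of $Y$ over all resonant tetrads. Each $Y$ is orthogonal to the torque of every bond not internal to its tetrad. Equations (13) and (20) therefore give

$$c\gamma_0N_4\le\big(\lambda\mathcal Y+i[H_0,\mathcal Y],\,X\big).$$

Expand the first argument in products of Pauli matrices. A product arising from a given tetrad has at least one factor inside it and at most one outside. Each product can thus arise from at most two tetrads, and the squared norm is at most $C\lambda^2N_4$. It follows that

$$P=\lambda|X|^2\ge cN_4\gamma_0^2/\lambda.$$

Equation (21) again gives the bound (9).

### E. The maximum

In the present units $\omega_N=\gamma_0e^{-\Lambda}$. Equations (4), (6) and (7) combine into

$$\frac1{\gamma_0^2\tau_s}=\frac23\exp\left[\frac{4+o(1)}{3\sqrt{2\pi\nu}}-2\Lambda\right]+k\nu^2\,[1+o(1)].$$

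The leading exponent vanishes at $\nu=\nu_m$. Choose $\nu_0$ so that the second term exceeds $k\nu^2/2$ for all $\nu\le\nu_0$. Fix a small $\eta>0$ and let $\Lambda\to\infty$.

For $\nu<(1-\eta)\nu_m$, the first term is exponentially large in $\Lambda$. For all larger $\nu\le\nu_0$, the second term is at least $k(1-\eta)^2\nu_m^2[1-o(1)]$. At $\nu=(1+\eta)\nu_m$, the first term is exponentially small, and the sum equals $k(1+\eta)^2\nu_m^2[1+o(1)]$. Since $\eta$ is arbitrary, Eq. (10) follows.

To obtain Eq. (11), use Eq. (9) for $\nu\ge\nu_m/2$. For smaller $\nu$ use Eq. (6), which applies because $|\ln\varepsilon|\le\beta\nu^{-1/3}$.

## V. CONCLUSION

In a dilute system of donors, the two main relaxation mechanisms do not share a correlation time. Hyperfine relaxation takes place on the most isolated donors, and its exponent varies as $n_D^{-1/2}$. Spin-orbit relaxation takes place in compact clusters containing loops. Its rate is proportional to $n_D^2$ at fixed damping, and singlet-triplet crossings keep it above a constant times $n_D^3$ when the damping is exponentially weak.

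Within the motional-narrowing regime, the limit $3/(4\gamma\omega_N)$ is thus replaced by Eqs. (10) and (11). Weakening the nuclear field lengthens the optimal lifetime only logarithmically, while weakening the spin-orbit coupling lengthens it almost quadratically. Accurate values at the concentrations used in GaAs experiments would require a microscopic value of the damping and a solution of the network at finite $\nu$.
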